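\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Classification of Bright Quadratic Solitons in Negative Refractive Index Medium}

\bigskip

\textbf{ABSTRACT}
\end{center}

We classify all chirp-free bright solitons formed by a backward fundamental wave and a forward second harmonic whose dispersion coefficients have the same sign. The solitons fill a finite gap of wave numbers and depend on one effective mismatch $\alpha>0$. For $\alpha\geq1$ the one-hump soliton is the only one. For every $0<\alpha<1$ there is exactly one soliton with each number of humps. A soliton with $n+1$ humps has at least $n$ real unstable eigenvalues. The results also hold in a positive index medium, where the existence range $0<\alpha<1$ of multi-hump solitons had been found numerically.

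\textit{PACS}: 42.65.Tg

\textit{Keywords}: Negative refraction, parametric interaction, multi-hump solitons, uniqueness, instability

\section{Introduction}

A metamaterial may have a negative refractive index at the pump frequency and a positive one at the second harmonic. The two waves then carry energy in opposite directions. Maimistov, Gabitov and Kazantseva \cite{MGK} showed that they can still bind into a steady pulse. For dispersion coefficients of equal sign they obtained a bright soliton by taking the two envelopes proportional. This ansatz selects a single wave number and does not tell which other solitons exist. Stability was left open.

The stationary equations coincide with those of a positive index medium \cite{Rev} and of a Kerr medium with exponential response \cite{Nik}. They contain one parameter $\alpha>0$, and the explicit soliton, which goes back to \cite{KS}, has $\alpha=1$. A positive solution exists for every $\alpha$ \cite{YCM}, and it is unique \cite{Lop}. Chen and Wang \cite{CW} recently extended uniqueness of the positive solution to dimensions up to five.

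Less is known about solitons whose fundamental wave changes sign. Such multi-hump pulses were computed in \cite{Mih,YCM}, and approximated for small $\alpha$ in \cite{Nik}. By numerical continuation, Yew, Champneys and McKenna \cite{YCM} identified their existence range as $0<\alpha<1$. Yew \cite{Yew} constructed them near $\alpha=1$ by a homoclinic bifurcation, and the pulses born there are unstable in a positive index medium \cite{YSJ}. To our knowledge, the existence range has not been proved, and neither has uniqueness or instability throughout that range.

In this paper we prove all three statements. Shooting with a count of zeros is a classical method \cite{MTW,TM}, and so is the index argument for instability \cite{Gri}. The new ingredients are a maximum principle that gives the exact threshold, an explicit Riccati barrier that controls the linearized equations through any number of humps, and a positivity identity for phase perturbations.

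\section{Constituent equations}

The normalized envelopes of the pump and the harmonic obey \cite{MGK}
\begin{equation}\label{model}
\begin{aligned}
&i\partial_\zeta e_1+\tfrac{\sigma}{2}\partial_\tau^2e_1-e_1^*e_2=0,\\
&i(\partial_\zeta+\delta\partial_\tau)e_2-\tfrac{\beta}{2}\partial_\tau^2e_2-\Delta e_2+\tfrac{\theta}{2}e_1^2=0.
\end{aligned}
\end{equation}
Here $\sigma=\pm1$ and $\beta$ describe dispersion, $\delta$ is the walk-off, $\Delta$ is the mismatch and $\theta>0$. We assume $\sigma\beta>0$, as for the bright soliton of \cite{MGK}.

A \emph{soliton} is a nonzero chirp-free solution
\[
e_1=\sqrt{\frac{|\beta|}{2\theta}}\;\mathcal U(\tau-\zeta/V)\,e^{i(\kappa\zeta+\Omega\tau)},\qquad
e_2=-\frac{\sigma}{2}\,\mathcal V(\tau-\zeta/V)\,e^{2i(\kappa\zeta+\Omega\tau)}
\]
with real $\mathcal U,\mathcal V\in H^1(\mathbb R)$. The imaginary parts of (\ref{model}) give $V^{-1}=\sigma\Omega$ and $\Omega=\delta/(\sigma+2\beta)$. The real parts give
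\[
\mathcal U''=(p-\mathcal V)\mathcal U,\qquad \mathcal V''=q\mathcal V-\mathcal U^2,
\]
where
\[
p=2\sigma\kappa+\Omega^2,\qquad q=\frac{2(G-p)}{|\beta|},\qquad G=-\sigma\Delta-\frac{\delta^2}{1+2|\beta|}.
\]
The first integral $2\mathcal U'^2+\mathcal V'^2+2(\mathcal V-p)\mathcal U^2-q\mathcal V^2$ vanishes on a soliton. Integrate it, and integrate the two equations against $\mathcal U$ and $\mathcal V$. The result is
\[
q\int\mathcal V^2=\int(4\mathcal U'^2+\mathcal V'^2),\qquad
p\int\mathcal U^2=\int(3\mathcal U'^2+2\mathcal V'^2).
\]
Thus solitons require $0<p<G$. Put $x=\sqrt p\,(\tau-\zeta/V)$, $\mathcal U=pu$ and $\mathcal V=pv$. Then
\begin{equation}\label{ode}
u''=(1-v)u,\qquad v''=\alpha v-u^2,\qquad \alpha=\frac{2(G-p)}{|\beta|p}>0 .
\end{equation}
We identify solitons that differ by a translation or by the sign of $u$.

\begin{theorem}\label{T1}
(a) For $\alpha\geq1$ there is exactly one soliton, and $u$ has no zeros.

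(b) For $0<\alpha<1$ and each $n=0,1,2,\dots$ there is exactly one soliton for which $u$ has $n$ zeros, and there are no other solitons. The intensity $u^2$ has exactly $n+1$ maxima. After a translation, $v$ is even and $u(-x)=(-1)^nu(x)$. Every decaying solution of the linearization of (\ref{ode}) is a multiple of $(u',v')$.
\end{theorem}

Now let $u,v$ be replaced by complex functions $\psi_{1,2}(x,Z)$, where $Z=\sigma p\zeta/2$. System (\ref{model}) becomes
\begin{equation}\label{evo}
i\partial_Z\psi_1+\psi_1''-\psi_1+\psi_1^*\psi_2=0,\qquad
i\gamma\partial_Z\psi_2+\psi_2''-\alpha\psi_2+\psi_1^2=0,
\end{equation}
with $\gamma=-1/|\beta|$. A positive index medium has $\gamma>0$.

\begin{theorem}\label{T2}
For every real $\gamma\neq0$, the linearization of (\ref{evo}) at the soliton with $n\geq1$ zeros has at least $n$ pairs of real nonzero eigenvalues $\pm\Lambda$, counted with multiplicity.
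\end{theorem}

Throughout, $a=\sqrt\alpha$ and $b=1-\alpha$.

\section{Integral of motion and amplitude bounds}

Put $R=av+v'$ and $L=av-v'$. Then $R'=aR-u^2$ and $L'=u^2-aL$. For a soliton
\[
R=\int_x^\infty e^{a(x-\tilde x)}u^2\,d\tilde x>0,\qquad
L=\int_{-\infty}^x e^{a(\tilde x-x)}u^2\,d\tilde x>0,
\]
so $v>0$ and $|v'|<av$. The first integral reads
\begin{equation}\label{E}
E:=u'^2+(v-1)u^2=\tfrac12(\alpha v^2-v'^2)=\tfrac12RL,\qquad E'=u^2v'.
\end{equation}
Since $v$ is integrable, $u$ is asymptotic to nonzero multiples of $e^{-|x|}$. Its zeros are therefore simple and finite in number. If $\alpha<1$, the formulas for $R$ and $L$ show that $v$ is asymptotic to positive multiples of $e^{-a|x|}$.

\begin{lemma}\label{L1}
A soliton satisfies $v-u^2/v\leq0$ if $\alpha\geq1$, and $v-u^2/v<4b/3$ if $\alpha<1$.
\end{lemma}

\begin{proof}
Otherwise $v-u^2/v$ attains a maximum $\mu>0$ with $\mu\geq4b/3$. Place it at $x=0$. The function $F=v^2-u^2-\mu v$ is nonpositive, and $F(0)=F'(0)=0$. Put $w=v(0)-\mu=u(0)^2/v(0)\geq0$ and
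\[
D(\mu,w)=\mu^2(3\mu+3-7b)+\mu(8\mu+6-18b)w+6(\mu-2b)w^2 .
\]
We first show that $D\leq0$.

Suppose $u(0)\neq0$. At $x=0$ we have $(2v-\mu)v'=2uu'$ and $(2v-\mu)^2=4u^2+\mu^2$. Together with (\ref{E}) this gives
\[
2v'^2-2u'^2=-\mu^2\,\frac{\alpha v^2-2(v-1)u^2}{6u^2+\mu^2}.
\]
By (\ref{ode}), $F''(0)=2v'^2-2u'^2+\alpha(v^2+u^2)+(\mu-2)u^2$. Hence
\[
F''(0)=u^2\Big[\alpha+\mu-2+\frac{6\alpha v^2+2(v-1)\mu^2}{6u^2+\mu^2}\Big]=\frac{u^2D(\mu,w)}{6u^2+\mu^2}.
\]
If $u(0)=0$, then $v=\mu$, $v'=0$ and $2u'^2=\alpha\mu^2$ at $x=0$. Taylor expansion gives $F=\alpha D(\mu,0)x^4/24+O(x^5)$. In both cases $D\leq0$.

For $b\leq0$ all coefficients of $D$ as a polynomial in $w$ are positive, a contradiction.

For $b>0$ we have $w\leq2\alpha$. Indeed, if $v(0)\geq4/3$, this follows from $2(v-1)w\leq\alpha v$, a consequence of (\ref{E}). If $v(0)<4/3$, then $w<4\alpha/3$. For $\mu\geq4b/3$,
\[
\partial_\mu D=\mu(9\mu+6-14b)+(16\mu+6-18b)w+6w^2>0.
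\]
Therefore
\[
D\geq D(4b/3,w)=b\big[\tfrac{16}3\alpha b+(8-\tfrac{88}9b)w-4w^2\big].
\]
The right side is concave in $w$. It equals $16\alpha b^2/3$ at $w=0$ and $16\alpha b^2/9$ at $w=2\alpha$. So $D>0$, again a contradiction.
\end{proof}

\begin{lemma}\label{L2}
For $\alpha<1$ a soliton satisfies $|u|\leq v$ and $u(u+u')\leq vR$.
\end{lemma}

\begin{proof}
Where $u\ne0$ we have $(|u|-v)''=(1+|u|)(|u|-v)+bv$. Hence $|u|-v$ has no positive maximum, which proves the first bound.

The function $\Phi=u(u+u')-vR$ obeys $\Phi'=(u+u')^2-R^2$. If $\Phi>0$ at some point, the first bound gives $|u+u'|>R$ there. Then $\Phi$ increases from that point on, contrary to $\Phi(+\infty)=0$.
\end{proof}

\section{Reduced form of the equations}

In this section $0<\alpha<1$. Call a solution of (\ref{ode}) \emph{admissible} on an interval if it satisfies (\ref{E}) and $R,L>0$ there. For such a solution introduce
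\begin{gather*}
r=\frac{u'}u,\qquad g=\frac{v'}v,\qquad \varepsilon=\frac E{v^2}=\frac{\alpha-g^2}2,\\
s=\frac E{u^2}=r^2+v-1,\qquad y=\frac{vu^2}E=\frac vs .
\end{gather*}
The functions $g,\varepsilon,y$ are smooth at the zeros of $u$. Between these zeros
\begin{equation}\label{red}
r'=-s<0,\qquad g'=\varepsilon(2-y),\qquad y'=y(2r+g-gy).
\end{equation}
Along a soliton $(vu^2)'/E'=1+2r/g$, so l'H\^opital's rule gives
\begin{equation}\label{ylim}
y\to1+2/a\qquad (x\to\pm\infty).
\end{equation}

Since $r$ is monotone, it can serve as the independent variable:
\begin{equation}\label{rtime}
-\frac{d\ln v}{dr}=\frac gs,\qquad -\frac{dg}{dr}=\frac{\varepsilon(2-y)}s .
\end{equation}
Let $(\xi,\eta)$ be a variation of $(u,v)$ that preserves (\ref{E}). The shift of $x$ that restores the value of $r$ is $T=(u\xi'-u'\xi)/E$. The variations of $\ln v$ and $g$ at fixed $r$ are therefore
\[
\lambda=\eta/v+gT,\qquad \varepsilon\nu=(\eta/v)'+g'T .
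\]
These formulas define $\lambda$ and $\nu$ as smooth functions, also at the zeros of $u$.

At fixed $r$ the variations of $s$, $y$ and $\varepsilon$ are $v\lambda$, $y(1-y)\lambda$ and $-g\varepsilon\nu$. We vary (\ref{rtime}), return to $x$, and use $\varepsilon'=-g\varepsilon(2-y)$. This gives
\begin{equation}\label{lin}
\lambda'=\varepsilon\nu-gy\lambda,\qquad \nu'=y(2y-3)\lambda .
\end{equation}
By continuity (\ref{lin}) holds at the zeros of $u$ as well. The ratio $M=\nu/\lambda$ obeys
\begin{equation}\label{ric}
M'=y(2y-3)+gyM-\varepsilon M^2 .
\end{equation}

We now construct a lower barrier for (\ref{ric}). Let $k=3/(2+a)$, and let $f$ be the odd function with
\[
f(r)=k(2r-r^2)\quad(0\leq r\leq1),\qquad f(r)=k\quad(r\geq1).
\]
The function $M_*=-yf(r)$ extends continuously by zero to the zeros of $u$.

\begin{lemma}\label{L3}
Along every soliton, $M_*'\leq y(2y-3)+gyM_*-\varepsilon M_*^2$ wherever $u\neq0$.
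\end{lemma}

\begin{proof}
By (\ref{red}), the right side minus the left side is $y\mathcal F$, where
\[
\mathcal F=-s\frac{df}{dr}+(2r+g)f-3+y(2-2gf-\varepsilon f^2).
\]
Reflection of $x$ changes the signs of $r,g,f$ and preserves $\mathcal F$. So it suffices to prove $\mathcal F\geq0$ for $r\geq0$.

\smallskip
\emph{The range $r\geq1$.} Lemma \ref{L2} and $u^2=\varepsilon v^2/s$ give $(a-g)(1+r)\leq2s$. Since $s(1-y)=r^2-1$, it follows that $(a-g)(1-y)\leq2(r-1)$. Hence $2r+g\geq2+a-(a-g)y$. Using $k<1/a$, we get
\[
\mathcal F\geq y\big[2-k(a+g)-\varepsilon k^2\big]\geq y\big[2-\tfrac12(1+g/a)(3-g/a)\big]\geq0 .
\]

\smallskip
\emph{The range $0\leq r<1$.} Put $P=1-r$ and $t=y-1$. Then $f=k(1-P^2)$ and $st=2P-P^2$, so $t>0$. Lemma \ref{L1} says that
\begin{equation}\label{ap}
v=ys<\varepsilon y+4b/3 .
\end{equation}
Replacing $g$ by $|g|$ preserves (\ref{ap}) and does not increase $\mathcal F$. We may therefore assume $0\leq g<a$. Put $h=1-g$. From $f^2\leq k^2$ we obtain
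\begin{align*}
\mathcal F/k\geq{}&(2t+1)h-st+(1-a)(1-\tfrac23y)-k\varepsilon y\\
&+[g(2t+1)-1-2r]P^2-2Ps .
\end{align*}
Insert the identity $h=\varepsilon+b/2+h^2/2$ in the first term, and estimate $st$ by (\ref{ap}). This yields
\begin{equation}\label{main}
\mathcal F/k\geq(t+\tfrac12)h^2+[g(2t+1)-1-2r]P^2-2Ps+X,
\end{equation}
where
\[
X=b\Big(y-\frac12-\frac{4t}{3y}\Big)+(1-a)\Big(1-\frac{2y}3-\frac{\varepsilon y}{2+a}\Big).
\]
Since $\varepsilon/(2+a)\leq a/6$,
\[
\frac{X-b/3}{1-a}\geq(1+a)\Big(y-\frac{13}6+\frac4{3y}\Big)+1-\frac{2y}3-\frac{ay}6 .
\]
The right side is affine in $a$. Its values at $a=0$ and $a=1$ are
\[
\frac y3+\frac4{3y}-\frac76\geq\frac16,\qquad \frac{7y}6+\frac8{3y}-\frac{10}3\geq\frac{2\sqrt{28}-10}3>0 .
\]
Thus $X>b/3$. Two cases remain.

If $t\geq2$, then $2Ps=2P^2(1+r)/t\leq P^2(1+r)$. Also
\[
(t+\tfrac12)h^2+g(2t+1)P^2=(2t+1)\big[\tfrac12(h-P^2)^2+P^2-\tfrac12P^4\big]\geq5P^2-\tfrac52P^4 .
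\]
So (\ref{main}) gives $\mathcal F/k\geq P^3(3-\tfrac52P)+X>0$.

If $t<2$, put $z=5-3t$. We have $(1+2r)P^2+2Ps=2Pv-P^2$, and (\ref{ap}) reads $2v<y(1+g)h+bz/3$. So (\ref{main}) gives
\[
\mathcal F/k\geq\Big\{(t+\tfrac12)h^2-y(1+g)hP+[g(2t+1)+1]P^2\Big\}+X-\tfrac13bPz .
\]
The braces contain a quadratic form in $(h,P)$. Its discriminant is convex in $g$, and equals $t^2-2t-1<0$ at $g=0$ and $-4ty<0$ at $g=1$. The form is therefore nonnegative, and it remains to show $Pz\leq1$.

This is clear for $z\leq1$. For $1<z<5$ we have $y=(8-z)/3<8/3$, so (\ref{ap}) gives $v<\alpha y/2+4b/3\leq4/3$. Then
\[
2P-P^2=\frac{vt}y<\frac{4(5-z)}{3(8-z)}\leq\frac2z-\frac1{z^2}.
\]
The last inequality follows from
\[
3(8-z)(2z-1)-4z^2(5-z)=(z-1)(2z-\tfrac{11}2)^2+\tfrac54(5-z).
\]
Since $2P-P^2$ increases on $[0,1]$, we conclude that $P\leq1/z$.
\end{proof}

\section{Steady state solutions}

\subsection{One-hump soliton at $\alpha\geq1$}

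For $\alpha\geq1$, Lemma \ref{L1} gives $|u|\geq v>0$. Every soliton is thus positive, up to the sign of $u$. For each $\alpha>0$, system (\ref{ode}) has exactly one $H^1$ solution with $u,v>0$, up to translation (\cite{YCM,Lop}; see also \cite[Theorem 1.1]{CW}). This proves Theorem \ref{T1}(a).

From now on $0<\alpha<1$.

\subsection{Waves localized on one side}

For $c>0$ consider
\begin{align*}
u&=ce^x-\int_{-\infty}^x\sinh(x-\tilde x)\,uv\,d\tilde x,\\
v&=e^{ax}-\frac1a\int_{-\infty}^x\sinh(a(x-\tilde x))\,u^2\,d\tilde x .
\end{align*}
For the bounded unknowns $e^{-x}u/c$ and $e^{-ax}v$, this is a contraction on a far left half-line. The solution is unique, and these unknowns depend smoothly on $c^2$, including at $c=0$. By the asymptotics in Section 3, each soliton corresponds to exactly one $c$.

These solutions satisfy (\ref{E}), and
\begin{equation}\label{R}
L>0,\qquad v\leq e^{ax},\qquad e^{-ax}R=2a-\int_{-\infty}^xe^{-a\tilde x}u^2\,d\tilde x .
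\end{equation}
We follow each of them as long as $R>0$. No blow-up occurs on that interval, because $0<v\leq e^{ax}$ and the equation for $u$ is linear. We say that the solution \emph{terminates} if $R$ vanishes at a finite point. Let $N(c)\leq\infty$ be the number of zeros of $u$ while $R>0$. The following four facts hold.

\smallskip
(i) \emph{If a solution terminates, so do those with nearby $c$, and they have the same $N$.} At the terminal point $E=0$. So $u\neq0$ there, since otherwise $u=u'=0$. Hence $R'=-u^2<0$. The zero of $R$ and the zeros of $u$ are simple, and they persist.

\smallskip
(ii) \emph{The sets $\{c:N(c)\leq n\}$ are closed in $(0,\infty)$.} This also follows from the persistence of simple zeros.

\smallskip
(iii) \emph{$N(c)\to\infty$ as $c\to0$, and $N(c)=0$ for large $c$.} As $c\to0$, we have $v\to e^{ax}$, and $u/c$ tends to the solution $\hat u\sim e^x$ of $\hat u''=(1-e^{ax})\hat u$. This function has infinitely many zeros. It is positive for $x\leq0$, and Sturm comparison gives $u\geq c\hat u$ there for every $c$. By (\ref{R}), for large $c$ the solution terminates before $x=0$.

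\smallskip
(iv) \emph{A solution with $N<\infty$ that does not terminate is a soliton.} After the last zero, $r$ decreases. It stays $\geq-1$, since otherwise $r'\leq1-r^2$ would produce another zero. So $r$ has a limit, and $s=v-(1-r^2)>0$ is integrable at $+\infty$. Together with $|v'|<av$, this implies that $v$ has a finite limit $v_\infty$ and $s\to0$.

Since $u^2$ is eventually monotone, $v''$ has a limit, which must be zero. Hence $u^2\to\alpha v_\infty$ and $v'\to0$. Now $E=u^2s\to0$, and (\ref{E}) gives $v_\infty=0$. The solution tends to the hyperbolic equilibrium at the origin, so it decays exponentially.

\smallskip
We also need to know what happens when the harmonic is weak.

\begin{lemma}\label{L4}
There is $v_*\in(0,1)$, depending only on $\alpha$, with the following property. If an admissible solution has $v\leq v_*$, $v'\leq0$ and $uu'\geq0$ at some point, then $R$ vanishes at a later point, before $u$ has a further zero. By reflection, if $v\leq v_*$, $v'\geq0$ and $uu'\leq0$, then $L$ vanishes at an earlier point.
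\end{lemma}

\begin{proof}
Place the point at $x=0$, with $u(0)\geq0$ and $u'(0)\geq0$. By (\ref{E}), $u'(0)^2\geq E(0)\geq av(0)R(0)/2>0$. Fix $\rho\in(a,1)$ and define $\ell$ by $v(0)e^{a\ell}=1-\rho^2$. For small $v_*$, $\ell$ is large.

While $R>0$ and $x\leq\ell$, we have $v\leq1-\rho^2$. Hence $u\geq u'(0)\sinh(\rho x)/\rho$. If $R>0$ on all of $[0,\ell]$, then
\[
R(0)>\int_0^\ell e^{-ax}u^2dx\geq C_1u'(0)^2e^{(2\rho-a)\ell}\geq C_2R(0)e^{2(\rho-a)\ell},
\]
where $C_{1,2}>0$ depend only on $a$ and $\rho$. This is impossible for large $\ell$.
\end{proof}

\subsection{Solutions adjacent to a soliton}

\begin{lemma}\label{L5}
Let $\bar c$ give a soliton with $n$ zeros. For $c\neq\bar c$ close to $\bar c$, the solution terminates. It has $N(c)=n$ if $c>\bar c$, and $N(c)=n+1$ if $c<\bar c$. Moreover, the decaying solutions of the linearization of (\ref{ode}) at the soliton are multiples of $(u',v')$.
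\end{lemma}

\begin{proof}
\emph{Step 1: the sign of the variation.} Take $(\xi,\eta)=-c\,\partial_c(u,v)$ at $c=\bar c$. As $x\to-\infty$, we have $\xi/u\to-1$ and $\eta/v\to0$. Since $(u\xi'-u'\xi)'=-u^2\eta$ and $E'\sim au^2v$, we get $T\to0$ and $\lambda\to0$.

Varying $u^2=\varepsilon v^2/s$ at fixed $r$ gives
\[
2\xi/u+2rT=-g\nu+(2-y)\lambda .
\]
Hence $\nu\to2/a$. By (\ref{lin}) and $E'=gyE$,
\begin{equation}\label{El}
(E\lambda)'=E\varepsilon\nu .
\end{equation}
So $\lambda>0$ near $-\infty$, and $M=\nu/\lambda\to+\infty$ there, while $M_*$ is bounded by (\ref{ylim}).

By (\ref{ric}) and Lemma \ref{L3},
\[
(M-M_*)'\geq[gy-\varepsilon(M+M_*)](M-M_*).
\]
Thus $M>M_*$ as long as $\lambda>0$. But then $\lambda'/\lambda=\varepsilon M-gy$ is bounded below on bounded intervals, so $\lambda$ never vanishes. Consequently $\lambda>0$ and $M>M_*$ on the whole line.

Choose $x_1$ beyond the last zero so that, for $x\geq x_1$, the soliton has
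\[
-1<r<0,\qquad g<0,\qquad y>2,\qquad v<v_* .
\]
There $M_*>0$, so $\lambda>0$ and $\nu>0$.

\smallskip
\emph{Step 2: nondegeneracy.} The solutions of the linearized system that decay at $-\infty$ form a two-dimensional space. It is spanned by $(\xi,\eta)$ and by $(u',v')$, for which $\lambda=0$. If $(\xi,\eta)$ decayed at $+\infty$, then $E\lambda=E\eta/v+g(u\xi'-u'\xi)$ would tend to zero. By (\ref{El}), however, $E\lambda$ is positive and increasing for $x\geq x_1$. This proves the last assertion of the lemma.

\smallskip
\emph{Step 3: at most one further zero.} Let $r_1=r(x_1)$. For $c$ close to $\bar c$, the solution reaches $r=r_1$ near $x_1$, after exactly $n$ zeros, with $v<v_*$ and $g<0$. From there on $r<0$ until $u$ vanishes. During this stage $g$ cannot reach zero, because the second part of Lemma \ref{L4} would contradict $L>0$. Hence $v$ stays below $v_*$.

If $u$ does vanish, Lemma \ref{L4} shows that the solution terminates with $N=n+1$. Otherwise $N=n$, and by (iv) the solution either terminates or is a soliton.

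\smallskip
\emph{Step 4: which alternative occurs.} Let a bar denote the value on the soliton at the same $r\in(-1,r_1]$. By Step 1, both $v-\bar v$ and $g-\bar g$ have the sign of $\bar c-c$ at $r=r_1$. Put $Y=a^{-1}\operatorname{artanh}(g/a)$. Then (\ref{rtime}) becomes
\[
-\frac{d\ln v}{dr}=\frac gs,\qquad -\frac{dY}{dr}=\frac{(2-y)(y-1)}{2(1-r^2)},
\]
where $s=v-(1-r^2)$ and $y=1+(1-r^2)/s$.

Let $c<\bar c$. As long as $v>\bar v$ and $g>\bar g$, we have $s>\bar s$ and $1<y<\bar y$. Since $\bar g<0$ and $\bar y>2$, both right sides exceed their barred values. So $v/\bar v$ and $Y-\bar Y$ increase as $r$ decreases, and the two inequalities persist. Termination requires $s=0$, hence $r>-1$, and is excluded by $s>\bar s$. A soliton with $n$ zeros is also excluded: the identity $v=(1-r^2)y/(y-1)$ and (\ref{ylim}) would give $v/\bar v\to1$ as $r\to-1$. Thus $u$ has a further zero.

Let $c>\bar c$. Now $y>\bar y>2$, all the comparisons are reversed, and $v/\bar v<1$ decreases. A soliton is excluded as before. Since $\bar v\to0$ as $r\to-1$ while $v>0$, the solution cannot reach $r=-1$. Thus it terminates without a further zero.
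\end{proof}

\subsection{Multi-hump solitons}

We can now prove Theorem \ref{T1}(b). The set $S_n=\{c>0:N(c)\leq n\}$ is closed by (ii). By (i), (iv) and Lemma \ref{L5}, it contains a right neighbourhood of each of its points. Hence, by (iii), $S_n=[c_n,\infty)$ for some $c_n>0$.

The solution with $c=c_n$ does not terminate, by (i). So it is a soliton, by (iv). Just to the left of $c_n$ we have $N>n$, while Lemma \ref{L5} gives $N=N(c_n)+1$ there. Therefore $N(c_n)=n$.

Conversely, let $\bar c$ give any soliton with $n$ zeros. Then $\bar c\in S_n$, and by Lemma \ref{L5} the points just to its left are not in $S_n$. Thus $\bar c=c_n$. Every soliton has finitely many zeros, so the list is complete.

The reflection of a soliton is a soliton with the same number of zeros, so uniqueness gives the stated symmetry. On each of the $n+1$ intervals where $u\ne0$, $r$ decreases strictly from positive to negative values. Hence $u^2$ has exactly one maximum on each. Nondegeneracy is part of Lemma \ref{L5}. \qed

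\subsection{Instability of multi-hump solitons}

To prove Theorem \ref{T2}, put $(\psi_1,\psi_2)=(u,v)+\mathbf P+i\mathbf Q$ with real $\mathbf P,\mathbf Q$. The linearization of (\ref{evo}) is
\[
S\,\partial_Z\mathbf P=\mathcal L_-\mathbf Q,\qquad S\,\partial_Z\mathbf Q=-\mathcal L_+\mathbf P,
\]
where
\[
S=\begin{pmatrix}2&0\\0&\gamma\end{pmatrix},\qquad
\mathcal L_\pm=\begin{pmatrix}2(-\partial_x^2+1\mp v)&-2u\\-2u&-\partial_x^2+\alpha\end{pmatrix}.
\]
Both operators have essential spectrum $[\alpha,\infty)$.

\emph{The operator $\mathcal L_-$ is nonnegative, although $u$ changes sign.} Write $\mathbf Q=(u\phi/2+\chi,\;v\phi)$. Integration by parts with (\ref{ode}) gives
\[
\langle\mathbf Q,\mathcal L_-\mathbf Q\rangle=\int\Big[2\big(\chi'+\tfrac12u\phi'\big)^2+v^2\phi'^2-2u'\phi'\chi+2(1+v)\chi^2\Big]dx .
\]
By (\ref{E}) and Lemma \ref{L2}, $u'^2\leq\frac32v^2$. Therefore
\[
\langle\mathbf Q,\mathcal L_-\mathbf Q\rangle\geq C\int(v^2\phi'^2+\chi^2)\,dx,\qquad C>0 .
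\]
Since $u/v$ and $v'/v$ are bounded, this extends from compactly supported $\mathbf Q$ to all of $H^1$. Thus $\mathcal L_-\geq0$, and its kernel is spanned by $(u,2v)$.

\emph{The operator $\mathcal L_+$ has at least $n+1$ negative directions.} By Sturm's theorem, the operator $-\partial_x^2+1-v$ is nonpositive on a space of dimension $n+1$. For $P_1\neq0$ in that space, take $P_2=2K(uP_1)$ with $K=(-\partial_x^2+\alpha)^{-1}$. Then
\[
\langle\mathbf P,\mathcal L_+\mathbf P\rangle\leq-4\langle uP_1,K(uP_1)\rangle<0 .
\]

The rest is the standard index argument (compare \cite{Gri}). The operator $\mathcal A=S^{-1}\mathcal L_-S^{-1}$ is nonnegative for either sign of $\gamma$. Its kernel is spanned by $\mathbf q=S(u,2v)$, and it has a bounded positive inverse on $\mathbf q^\perp$. Let $\Pi$ be the orthogonal projection onto $\mathbf q^\perp$. On that space consider
\[
\mathcal T(\omega)=\Pi\mathcal L_+\Pi+\omega\mathcal A^{-1},\qquad\omega\geq0 .
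\]
Its essential spectrum lies in $[\alpha,\infty)$, and $\mathcal T(0)$ has at least $n$ negative eigenvalues. For $\|\mathbf P\|_{L^2}=1$ and some constant $C>0$,
\[
\langle\mathbf P,\mathcal A^{-1}\mathbf P\rangle\geq\frac1{\langle\mathbf P,\mathcal A\mathbf P\rangle}\geq\frac1{C\|\mathbf P\|_{H^1}^2},\qquad
\langle\mathbf P,\mathcal L_+\mathbf P\rangle\geq\frac{\|\mathbf P\|_{H^1}^2}C-C .
\]
Hence $\mathcal T(\omega)>0$ for large $\omega$. By continuity, each of its $n$ lowest min--max values vanishes at some $\omega=\Lambda^2>0$.

A null vector of $\mathcal T(\Lambda^2)$ satisfies $\mathcal L_+\mathbf P+\Lambda^2\mathcal A^{-1}\mathbf P=m\mathbf q$ for some number $m$. Define $\mathbf Q$ by $S\mathbf Q=\Lambda\mathcal A^{-1}\mathbf P-m\mathbf q/\Lambda$. Then $e^{\pm\Lambda Z}(\mathbf P,\pm\mathbf Q)$ solve the linearized equations. Independent null vectors give independent modes, which proves Theorem \ref{T2}. \qed

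\section{Conclusion}

For $\sigma\beta>0$, system (\ref{model}) has chirp-free bright solitons if and only if
\[
G=-\sigma\Delta-\frac{\delta^2}{1+2|\beta|}>0 .
\]
With $p=2\sigma\kappa+\Omega^2$, the complete list is as follows.

\begin{center}
\begin{tabular}{ll}
\hline
Wave number & Solitons\\
\hline
$p\leq0$ or $p\geq G$ & none\\
$0<p\leq2G/(2+|\beta|)$ & exactly one, with one hump\\
$2G/(2+|\beta|)<p<G$ & exactly one for each number of humps\\
\hline
\end{tabular}
\end{center}

The bright soliton of \cite{MGK}, $u=v=\frac32\operatorname{sech}^2(x/2)$, lies at $p=2G/(2+|\beta|)$. It marks the exact point beyond which multi-hump solitons appear. For $\sigma=\beta=-1$, the condition $\Delta>\delta^2/3$ found there for this one pulse is necessary for every chirp-free bright soliton.

All multi-hump solitons are linearly unstable, whichever sign the refractive index has at the pump frequency. Only the one-hump soliton can be stable. We have not determined its stability range. Chirped pulses and the case $\sigma\beta<0$, to which the two-hump solution of \cite{MGK} belongs, are also outside the present classification.

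\begin{thebibliography}{99}
\bibitem{MGK} Maimistov A.I., Gabitov I.R., Kazantseva E.V., \emph{Quadratic solitons in negative refractive index medium}, arXiv:nlin/0604015 (2006).

\bibitem{Rev} Buryak A.V., Di Trapani P., Skryabin D.V., Trillo S., \textit{Phys. Rep.} \textbf{370}, 63 (2002).

\bibitem{Nik} Nikolov N.I., Neshev D., Bang O., Kr\'olikowski W.Z., \emph{Quadratic solitons as nonlocal solitons}, arXiv:nlin/0303003 (2003).

\bibitem{KS} Karamzin Yu.N., Sukhorukov A.P., \textit{Zh. Eksp. Teor. Fiz.} \textbf{68}, 834 (1975).

\bibitem{YCM} Yew A.C., Champneys A.R., McKenna P.J., \emph{Multiple solitary waves due to second-harmonic generation in quadratic media}, \textit{J. Nonlinear Sci.} \textbf{9}, 33 (1999).

\bibitem{Lop} Lopes O., \emph{Uniqueness of a positive symmetric solution to an ODE system}, \textit{Electron. J. Differential Equations} \textbf{2009}, No. 162 (2009).

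\bibitem{CW} Chen R., Wang J., \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, arXiv:2612.05010 (2026).

\bibitem{Mih} Mihalache D., Lederer F., Mazilu D., Crasovan L.-C., \emph{Multiple-humped bright solitary waves in second-order nonlinear media}, \textit{Opt. Eng.} \textbf{35}, No. 6 (1996).

\bibitem{Yew} Yew A.C., \emph{Multipulses of nonlinearly coupled Schr\"odinger equations}, \textit{J. Differential Equations} \textbf{173}, 92 (2001).

\bibitem{YSJ} Yew A.C., Sandstede B., Jones C.K.R.T., \emph{Instability of multiple pulses in coupled nonlinear Schr\"odinger equations}, \textit{Phys. Rev.} \textbf{E61}, 5886 (2000).

\bibitem{MTW} McLeod K., Troy W.C., Weissler F.B., \textit{J. Differential Equations} \textbf{83}, 368 (1990).

\bibitem{TM} Tod P., Moroz I.M., \textit{Nonlinearity} \textbf{12}, 201 (1999).

\bibitem{Gri} Grillakis M., \textit{Comm. Pure Appl. Math.} \textbf{41}, 747 (1988).
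\end{thebibliography}

\end{document}
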